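\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\anc}{\mathrm{anc}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathsf{U}}

\title{\bf The quasisymmetric function of a graph-associahedron\\ determines almost every tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The enumerator $F_\Gamma$ of generic lattice points for the graph-associahedron
of a graph $\Gamma$ was described by Gruji\'c as a morphism of combinatorial
Hopf algebras. He asked whether it is a complete invariant of trees. We prove
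this for almost all trees. For large $n$, the proportion of trees on $n$
vertices, labeled or unlabeled, which share the enumerator with a
non-isomorphic graph is at most $\exp(-n^{1/100})$. Moreover, every tree is
determined by its enumerator once four leaves are attached to a suitable vertex.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a simple graph on the vertex set $[n]$. Its
{\it graph-associahedron} \cite{CD}, \cite{P} is the Minkowski sum of the
simplices ${\rm Conv}\{e_i\mid i\in I\}$ over all nonempty sets $I$ that induce
connected subgraphs. A function $f:[n]\rightarrow\mathbb{N}$, viewed as a linear
form, is {\it generic} if it is maximized at a single point of this polytope.
The series
\[F_\Gamma=\sum_{f\ {\rm generic}}x_{f(1)}\cdots x_{f(n)}\]
is quasisymmetric. Billera, Jia and Reiner \cite{BJR} defined such an enumerator
for every generalized permutohedron. For graphic zonotopes it is Stanley's
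chromatic symmetric function $X_\Gamma$ \cite{S}.

The main theorem of Gruji\'c \cite[Theorem 4.5, Corollary 4.7]{G} identifies the
enumerator of a nestohedron with the universal morphism, in the sense of
\cite{ABS}, from a combinatorial Hopf algebra of building sets. For a graph the
generic functions are the {\it ordered colorings}, in which every path between
two vertices of the same color meets a larger color. The morphism does not
separate all graphs, as a pair on six vertices shows \cite[Section 7]{G}.
Gruji\'c asked whether it separates trees \cite[Problem 8.2]{G}. Later work
refined the enumerator by a weight \cite{GS}, \cite{GPS} and described its linear
kernel on hypergraphic polytopes \cite{Pe}. We know of no earlier general result
on its fibres over trees. The corresponding question of Stanley for $X_\Gamma$
is still open, see \cite{OT}.

We complement Gruji\'c's theorem by showing that the morphism loses no
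information on almost any tree. Say that a tree $T$ is {\it determined by $F$}
if every simple graph $\Gamma$ with $F_\Gamma=F_T$ is isomorphic to $T$.

\begin{theorem}\label{main}
For all sufficiently large $n$, the proportion of trees on $n$ vertices which
are not determined by $F$ is at most $\exp(-n^{1/100})$. This holds both for
unlabeled and for labeled trees.
\end{theorem}

By contrast, almost no tree is determined by its spectrum \cite{Sch}.
Theorem \ref{main} is deduced from a deterministic criterion,
Theorem \ref{criterion}. A simpler form of the argument shows that every tree is
close to one which is determined.

\begin{theorem}\label{four}
Suppose that a vertex of a tree $T$ is adjacent to $w\geq5$ leaves and that every
other vertex is adjacent to at most $w-4$ leaves. Then $T$ is determined by $F$.
In particular, any tree on at least three vertices becomes determined by $F$ when
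four new leaves are attached to a vertex with the largest number of adjacent
leaves.
\end{theorem}

We do not prove that all trees are determined by $F$, so Gruji\'c's problem is
settled here only up to the exceptional set of Theorem \ref{main}.

The proofs filter the convolution algebra of coefficients of $F$ by the number
of simplicial vertices. In this way $F_T$ is shown to count partitions of the
leaves of $T$ according to the subtrees spanned by the parts. Subtree counts were
extracted from $X_T$ by Martin, Morin and Wagner \cite{MMW}. Reconstruction from
subtrees spanned by leaves was studied by Evans and Lanoue \cite{EL} and by Lin
\cite{L}. From that setting we borrow the plan of locating a root and then using
Burghart's complete invariant of rooted forests \cite{B}. Lin also uses a vertex
with the most leaves as a root. Their statistic records the subtree spanned by a
union of sets of leaves, whereas $F_T$ records the union of the spanned subtrees,
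which need not be connected. Our main task is to control whether a spanned
subtree contains the root. We do this with the leaves adjacent to a long path.

In section 2 we recall the Hopf algebra of graphs and some facts on block graphs.
In section 3 we construct the filtration. Section 4 treats rooted forests and
proves Theorem \ref{four}. The criterion is proved in section 5 and verified for
random trees in section 6. We end with two open problems.

\section{Graphs and block graphs}

For $I\subset V(\Gamma)$ let $\Gamma|_I$ be the induced subgraph. The
{\it contraction} $\Gamma/I$ is the graph on $V(\Gamma)\setminus I$ in which two
vertices are adjacent if $\Gamma$ has a path between them with all inner vertices
in $I$. Graphs span a graded connected Hopf algebra over $\mathbb{Q}$, whose
product is disjoint union and whose coproduct is
$\sum_I\Gamma|_I\otimes\Gamma/I$ \cite[Section 7]{G}. Functions on isomorphism
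classes of graphs therefore form an associative algebra under
\[(f*g)(\Gamma)=\sum_{I\subset V(\Gamma)}f(\Gamma|_I)\,g(\Gamma/I).\]
Its unit $\varepsilon$ is the indicator of the empty graph, which we regard as
connected. A function has {\it degree} $m$ if it is supported on graphs with $m$
vertices. Let $\zeta_m$ be the indicator of the edgeless graph on $m$ vertices.

\begin{theorem}[\cite{G}, Theorem 4.5 and Section 7]\label{grujic}
The coefficient of the monomial quasisymmetric function $M_{(a_1,\ldots,a_k)}$ in
$F_\Gamma$ is
$\zeta_{(a_1,\ldots,a_k)}(\Gamma)=(\zeta_{a_1}*\cdots*\zeta_{a_k})(\Gamma)$.
\end{theorem}

Let $\mathcal{A}$ be the algebra generated by the $\zeta_m$. We allow infinite
sums with finitely many terms of each degree. By Theorem \ref{grujic}, graphs
with the same enumerator give the same value to every element of $\mathcal{A}$.

\begin{lemma}\label{istree}
If $T$ is a tree and $F_\Gamma=F_T$, then $\Gamma$ is a tree with the same number
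of vertices.
\end{lemma}

\begin{proof}
The number $n$ of vertices is the degree of $F_\Gamma$. For $n\geq2$, the
coefficient $\zeta_{(2,1^{n-2})}(\Gamma)$ is $(n-2)!$ times the number of
non-edges, and $\zeta_{(1^{n-2},2)}(\Gamma)$ vanishes exactly when $\Gamma$ is
connected.
\end{proof}

A {\it block graph} is a graph all of whose blocks are complete. Contracting a
vertex merges the blocks that contain it. Thus the class of block graphs, which
contains all trees, is closed under restrictions and contractions. A vertex is
{\it simplicial} if its neighbors are pairwise adjacent. Let $L(\Gamma)$ be the
set of simplicial vertices and $\ell(\Gamma)=|L(\Gamma)|$. For a tree these are
its leaves. We use the following elementary facts.

\begin{itemize}
\item[(B1)] In a connected block graph the non-simplicial vertices are exactly
the cut vertices, and each of them separates two simplicial vertices.
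\item[(B2)] In a connected block graph two vertices are joined by a unique
induced path. Its inner vertices are the vertices that separate them.
\item[(B3)] In any graph a simplicial vertex stays simplicial in each restriction
or contraction that contains it. For $u,u',v\notin I$, the vertex $v$ separates
$u$ from $u'$ in $\Gamma/I$ if and only if it does so in $\Gamma$.
\end{itemize}

For a connected block graph $\Gamma$ and $A\subset L(\Gamma)$, let $H(A)$ be the
set of vertices that separate two elements of $A$, and put
$\overline{A}=A\cup H(A)$. In a tree, $\overline{A}$ is the subtree spanned by
$A$.

\section{A filtration of the convolution algebra}

\begin{definition}
A function $f$ has {\it order at most $a$} if $f(\Gamma)=0$ for every block graph
$\Gamma$ with $\ell(\Gamma)>a$.
\end{definition}

By (B3) we have $\ell(\Gamma|_I)+\ell(\Gamma/I)\geq\ell(\Gamma)$. Hence, if $f$
and $g$ have orders at most $a$ and $a'$, then $f*g$ has order at most $a+a'$.

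\begin{proposition}\label{hab}
For all $a,b\geq0$ there is $h_{a,b}\in\mathcal{A}$ of degree $a+b$ and order at
most $a$, which vanishes on disconnected graphs and equals $1$ on every connected
block graph with $a$ simplicial vertices and $b$ cut vertices.
\end{proposition}

\begin{proof}
Put $h_{0,0}=\varepsilon$ and $h_{0,b}=0$ for $b>0$. Let $a\geq1$. The
infinitesimal characters of the Hopf algebra of graphs are the functions that
vanish on the empty graph and on disconnected graphs. As in any graded connected
Hopf algebra, they are closed under commutators and include the convolution
logarithm of each character.

Let $\psi_a\in\mathcal{A}$ be the part of degree $a$ of the logarithm of the
character $\varepsilon+\sum_{m\geq1}\zeta_m$. Since $F_{K_a}=a!M_{(1^a)}$, we have
$\psi_a(K_a)=(-1)^{a-1}(a-1)!$. Define
\[h_{a,0}=\frac{\psi_a}{\psi_a(K_a)},\qquad
h_{a,b+1}=\frac{\zeta_1*h_{a,b}-h_{a,b}*\zeta_1}{b+1}.\]
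All these functions are infinitesimal characters. A connected graph whose
vertices are all simplicial is complete, so the claim holds for $b=0$.

Let $\Gamma$ be a connected block graph. Then
\[(b+1)h_{a,b+1}(\Gamma)=\sum_{v}\big(h_{a,b}(\Gamma/v)-h_{a,b}(\Gamma\setminus v)\big).\]
If $v$ is simplicial, then $\Gamma/v=\Gamma\setminus v$ and the summand is zero.
If $v$ is a cut vertex, then $\Gamma\setminus v$ is disconnected, and
$L(\Gamma/v)=L(\Gamma)$ by (B1) and (B3). The claim follows by induction on $b$.
\end{proof}

\begin{example}
We have $h_{2,1}=\zeta_{(2,1)}-\zeta_{(1,2)}$ and
$h_{2,2}=\zeta_{(1,2,1)}-\frac12\zeta_{(2,1,1)}-\frac12\zeta_{(1,1,2)}$.
The path on four vertices has enumerator
$4M_{(1,2,1)}+6M_{(2,1,1)}+24M_{(1,1,1,1)}$, so $h_{2,2}$ takes the value $1$ on
it.
\end{example}

For a tree $T$ on $n$ vertices, $\ell(T)$ is the least $a$ with
$h_{a,n-a}(T)\neq0$. So trees with the same enumerator have the same number of
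leaves.

We have no control of $h_{a,b}$ on graphs with fewer than $a$ simplicial
vertices. The next lemma shows that these values do not enter a product whose
total order is $\ell(\Gamma)$.

\begin{lemma}\label{span}
Let $\Gamma$ be a connected block graph and let $g$ have order at most
$\ell(\Gamma)-a$. Then
\[(h_{a,b}*g)(\Gamma)=\sum_{A\subset L(\Gamma),\ |A|=a,\ |H(A)|=b}g(\Gamma/\overline{A}).\]
\end{lemma}

\begin{proof}
Suppose that $h_{a,b}(\Gamma|_I)g(\Gamma/I)\neq0$ and put $A=I\cap L(\Gamma)$. By
(B3),
\[|A|\leq\ell(\Gamma|_I)\leq a,\qquad
\ell(\Gamma)-|A|\leq\ell(\Gamma/I)\leq\ell(\Gamma)-a.\]
Thus $|A|=a$ and $L(\Gamma|_I)=A$. The graph $\Gamma|_I$ is connected. By (B1)
and (B2) it is the union of the induced paths between elements of $A$, so
$I=\overline{A}$. Conversely, for any $A\subset L(\Gamma)$ the graph
$\Gamma|_{\overline{A}}$ is connected, with simplicial vertices $A$ and cut
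vertices $H(A)$. Now apply Proposition \ref{hab}.
\end{proof}

Call an ordered partition $(A_1,\ldots,A_r)$ of $L(\Gamma)$, with empty parts
allowed, a {\it cover} if every cut vertex lies in some $H(A_i)$.

\begin{theorem}\label{covers}
Let $\Gamma$ be a connected block graph with $\ell(\Gamma)=a_1+\cdots+a_r$. Then
$(h_{a_1,b_1}*\cdots*h_{a_r,b_r})(\Gamma)$ is the number of covers such that, for
all $i$,
\[|A_i|=a_i\quad\mbox{and}\quad
\big|H(A_i)\setminus\big(H(A_1)\cup\cdots\cup H(A_{i-1})\big)\big|=b_i.\]
\end{theorem}

\begin{proof}
For $r=1$ this follows from Proposition \ref{hab} and (B1). For $r>1$ apply
Lemma \ref{span} to the first factor, fix $A_1$, and put
$\Gamma'=\Gamma/\overline{A_1}$. By (B3), a set
$A\subset L(\Gamma)\setminus A_1$ has $H(A)\setminus H(A_1)$ as its set of
separating vertices in $\Gamma'$.

If $L(\Gamma')=L(\Gamma)\setminus A_1$, we conclude by induction. Otherwise some
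cut vertex $v$ of $\Gamma$ is simplicial in $\Gamma'$. Then the product of the
remaining factors vanishes on $\Gamma'$ because of its order. Also $v$ lies in no
$H(A_i)$, so no cover starts with $A_1$.
\end{proof}

We need only three parts. Define
\[Z(\Gamma)=\sum_{{\rm covers}\ (A_1,A_2,A_3)}
x_1^{|A_1|}x_2^{|A_2|}x_3^{|A_3|}\,y^{|H(A_2)\setminus H(A_1)|}.\]
By Theorem \ref{covers}, for each $m$ there is a function $z_m$ of order at most
$m$, whose coefficients as a series in $x_1,x_2,x_3,y$ lie in $\mathcal{A}$, such
that $z_m(\Gamma)=Z(\Gamma)$ for all connected block graphs with $\ell(\Gamma)=m$.
We also put $h_m=\sum_b h_{m,b}$. This function has order at most $m$ and equals
$1$ on those graphs.

\section{Rooted forests}

For a rooted forest $W$, let $L(W)$ be the set of its childless vertices, which
we call its leaves, and put $\ell(W)=|L(W)|$. Let $W^\circ$ be the set of the
other vertices, and let $W_v$ be the rooted tree formed by $v$ and its
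descendants. The {\it branches} of a rooted tree $U$ are the trees $U_v$ for the
children $v$ of the root. For $A\subset L(W)$ let $\anc(A)\subset W^\circ$ be the
set of proper ancestors of elements of $A$, and put
\[R_W(x,y)=\sum_{A\subset L(W)}x^{|A|}y^{|\anc(A)|}.\]
Up to a change of variables this is Burghart's polynomial. We include a short
proof of his theorem.

\begin{proposition}[\cite{B}, Theorem 9]\label{burghart}
The polynomial $R_W$ determines the rooted forest $W$.
\end{proposition}

\begin{proof}
Put $X=1+x$. The polynomial is multiplicative over components, and it equals $X$
for a single vertex. For a larger rooted tree $U$ it satisfies
$R_U=1-y+yR_{W'}$, where $W'$ is the forest of branches.

Regard this $R_U$ as a polynomial in $X$. Its leading coefficient is a power of
$y$, it is congruent to $1$ modulo $y$, and it is congruent to $X^{\ell(U)}$
modulo $1-y$. By induction its constant term is $(1-y)p(y)$ with $p(1)>0$. So
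$R_U$ is irreducible by Eisenstein's criterion. Since $R_U(0,y)=1$, factoring
$R_W$ gives the polynomials of the components, and the recursion completes the
induction.
\end{proof}

Let $K_s[W]$ be the connected block graph obtained from $W$ by adding $s$ new
vertices and joining the new vertices and the roots into one clique. Suppose that
$s\geq1$. The cut vertices of $K_s[W]$ form the set $W^\circ$, and its simplicial
vertices are the new vertices and the leaves of $W$.

Given a partition $(A_1,A_2,A_3)$ of the simplicial vertices, let
$J\subset\{1,2,3\}$ be the set of indices of the parts which contain a new
vertex. From now on write $A_i$ for the part of $A_i$ in $L(W)$. The separating
sets are as follows.

\begin{itemize}
\item If $i\in J$, the separating set of the $i$-th part is $\anc(A_i)$.
\item If $i\notin J$, it is $\anc(A_i)$ with those vertices $v$ removed for which
$A_i$ lies in a single branch of $W_v$.
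\end{itemize}

These rules make sense for any nonempty $J$ and do not involve $s$. Let $Z^J(W)$
be the sum of the monomials in the definition of $Z$ over the partitions of
$L(W)$ which are covers under these rules. Put $x_I=\sum_{i\in I}x_i$. The ways to
distribute the new vertices with index set exactly $J$ have total weight
$\sum_{I\subset J}(-1)^{|J\setminus I|}x_I^s$. Hence, for $s\geq1$,
\begin{equation}\label{exponentials}
Z(K_s[W])=\sum_{\emptyset\neq I\subset\{1,2,3\}}x_I^s\,Y^I(W),\qquad
Y^I(W)=\sum_{J\supset I}(-1)^{|J\setminus I|}Z^J(W).
\end{equation}

One of these coefficients is a sum of local terms. For a rooted tree $U$ with more
than one vertex, put $\eta(U)=1$ if the root has exactly one child and this child
does not have exactly one child, and put $\eta(U)=0$ otherwise. Define
\[\gamma(U)=(1-y)\sum_{U'\ {\rm branch\ of}\ U}(R_{U'}-1)
-\eta(U)\,x^{\ell(U)}y^{|U^\circ|-1}.\]

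\begin{proposition}\label{local}
At $(x_1,x_2,x_3)=(t-1,x,1)$ we have
\[Y^{\{1,3\}}(W)=\sum_{v\in W^\circ}t^{\ell(W)-\ell(W_v)}\gamma(W_v).\]
\end{proposition}

\begin{proof}
We compare the contributions of a partition $(A_1,A_2,A_3)$ of $L(W)$ to the two
terms of $Y^{\{1,3\}}=Z^{\{1,3\}}-Z^{\{1,2,3\}}$. It is always a cover for
$J=\{1,2,3\}$. If $A_2$ is empty, the contributions agree.

Otherwise let $v_1,\ldots,v_k$, from top to bottom, be the vertices
$v\notin\anc(A_1)$ for which $A_2$ lies in one branch of $W_v$. If $k=0$, the
contributions again agree. If $k\geq1$, these vertices form a path which ends at
the parent of the lowest common ancestor $z$ of $A_2$. Let $e$ be the number of
elements of $\anc(A_2)$ in $W_z$.

For $J=\{1,2,3\}$ the power of $y$ is $y^{e+k}$. For $J=\{1,3\}$ it is $y^e$, and
the partition is a cover if and only if $v_k\in\anc(A_3)$. Apart from the monomial
in $x_1,x_2,x_3$, the difference is therefore
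\[(1-y)\sum_{i=1}^{k}y^{e+k-i}-\mathbf{1}[v_k\notin\anc(A_3)]\,y^e.\]
Here $e+k-i$ is the number of elements of $\anc(A_2)$ strictly below $v_i$.

Now fix $v$ and collect the terms with $v_i=v$. The set $A_2$ is any nonempty set
of leaves of one branch of $W_v$. The other leaves of $W_v$ are in $A_3$. Each
leaf outside $W_v$ is in $A_1$ or $A_3$ and contributes $x_1+x_3=t$. This gives
the first term of $\gamma(W_v)$. Finally, $v=v_k\notin\anc(A_3)$ holds exactly
when $A_2=L(W_v)$ and $\eta(W_v)=1$. In that case $e=|W_v^\circ|-1$, which gives
the second term.
\end{proof}

Theorem \ref{four} needs only \eqref{exponentials} and Proposition \ref{burghart}.

\begin{proof}[Proof of Theorem \ref{four}]
Let $T'$ be a graph with $F_{T'}=F_T$. It is a tree with $\ell=\ell(T)$ leaves.
For $2\leq a\leq\ell$ let $N_a$ be the common value of $h_{a,1}*h_{\ell-a}$ on $T$
and $T'$. By Lemma \ref{span}, it counts the sets $A$ of $a$ leaves with a common
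neighbor such that contracting $\overline{A}$ leaves exactly $\ell-a$ simplicial
vertices. This condition holds whenever the neighbor has a further leaf. From $T$
we get $N_w\leq1$ and $N_a={w\choose a}$ for $w-3\leq a\leq w-1$.

No vertex of $T'$ has more than $w$ leaves, since $N_w\leq1$. Suppose that none has
$w$ leaves. Then $N_{w-1}=w$ requires at least $w$ vertices with $w-1$ leaves, so
$N_{w-2}\geq w(w-1)>{w\choose2}$, a contradiction. Hence some vertex $v'$ of $T'$
has exactly $w$ leaves. It accounts for all the sets counted by $N_{w-1}$,
$N_{w-2}$ and $N_{w-3}$.

Let $W'$ be the rooted forest obtained by deleting $v'$ and its leaves, and define
$W$ from $T$ in the same way. For $s=1,2,3$, Lemma \ref{span} gives
\[(h_{w-s,1}*z_{\ell-w+s})(T')={w\choose s}Z(K_s[W']),\]
and likewise for $T$. So $Z(K_s[W])=Z(K_s[W'])$ for these $s$.

Let $Z_s$ be the value of $Z(K_s[W])$ at $(x_1,x_2,x_3)=(0,x,1)$. By
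\eqref{exponentials} it is a combination of $(1+x)^s$, $x^s$ and $1$ with
coefficients independent of $s$. The coefficient of $(1+x)^s$ is
$Z^{\{2,3\}}(W)=R_W$. Therefore
\[Z_3-(1+x)Z_2+xZ_1=x(1+x)R_W.\]
Thus $R_W=R_{W'}$, and $T\cong T'$ by Proposition \ref{burghart}.
\end{proof}

\section{A criterion for reconstruction}

A typical tree need not have a vertex as in Theorem \ref{four}. We replace that
vertex by a whole family of subtrees, which have nearly equal numbers of adjacent
leaves.

Fix $a\geq2$ and $b\geq1$. A {\it marker} of a tree $T$ is a set $A$ of $a$ leaves
with $|H(A)|=b$. Its {\it spare leaves} are the leaves outside $A$ which are
adjacent to $\overline{A}$, and $w(A)$ denotes their number. The other components
of $T\setminus\overline{A}$, rooted at their vertices adjacent to $\overline{A}$,
form a rooted forest $W_A$. We have $T/\overline{A}=K_{w(A)}[W_A]$.

\begin{definition}
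The pair $(a,b)$ is {\it uniform} for $T$ if $T$ has a marker and the extreme
values of $w$ on markers satisfy
\[w_{\min}\geq7(w_{\max}-w_{\min})+17.\]
\end{definition}

A {\it limb} of $T$ is a component of $T\setminus e$ for an edge $e$, rooted at
its endpoint of $e$. Let $\nu(U)$ be the number of markers $A$ with $w(A)\geq3$
such that $\overline{A}$ is disjoint from the limb $U$. For $m\geq2$ put
\[G_m(T)=\sum_{U\ {\rm limb},\ \ell(U)=m}\nu(U)\gamma(U).\]

\begin{proposition}\label{limbs}
If $(a,b)$ is uniform for $T$ and $F_{T'}=F_T$, then $G_m(T')=G_m(T)$ for all
$m\geq2$.
\end{proposition}

\begin{proof}
Both graphs are trees with the same number $\ell$ of leaves. Two leaves outside a
marker $A$ are adjacent in $T/\overline{A}$ exactly when both are spare. So, for
$2\leq c\leq\ell-a$ and $g$ of order at most $\ell-a-c$, two applications of
Lemma \ref{span} give
\begin{equation}\label{marks}
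(h_{a,b}*h_{c,0}*g)(T)=\sum_{A:\,w(A)\geq c}{w(A)\choose c}\,g\big(K_{w(A)-c}[W_A]\big).
\end{equation}
Indeed, if $T/\overline{A}$ has more than $\ell-a$ simplicial vertices, then
$w(A)=0$ and $A$ contributes to neither side. The same formula holds for $T'$.

Put $u=w_{\max}+1$ and $k=w_{\max}-w_{\min}+2$, where the extreme values are those
of $T$. Then $u-k=w_{\min}-1\geq7k+2$. We first show that every marker of $T'$
satisfies
\begin{equation}\label{window}
w(A)\leq2\quad\mbox{or}\quad u-k<w(A)\leq u.
\end{equation}

Let $N_c$ be the value of \eqref{marks} for $g=h_{\ell-a-c}$, and put $N_c=0$ for
$c>\ell-a$. A marker with $w\neq c$ contributes ${w\choose c}$ to $N_c$, and a
marker with $w=c$ contributes $0$ or $1$. From $T$ we get $N_u=0$. So all markers
of $T'$ have $w\leq u$. Consider the polynomial
\[\phi(w)={w\choose2}{u-w\choose k}=\sum_{j=0}^{k}\phi_j{w\choose j+2},\qquad
\phi_j=(-1)^j{j+2\choose2}{u-2-j\choose k-j}.\]
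The expansion follows by inclusion-exclusion, on counting the $k$-subsets of a
$(u-2)$-set which avoid $w-2$ given elements. The polynomial vanishes for
$u-k<w\leq u$. Hence $\sum_j\phi_jN_{j+2}=0$, as computed from $T$.

A marker of $T'$ contributes $\phi(w)$ to this sum, except that a marker with
$w=j+2\leq k+2$ may contribute $\phi(j+2)-\phi_j$ instead. We have
$\phi(2)=\phi_0$. For $1\leq j\leq k$ we have $\phi(j+2)>|\phi_j|$, because
$2k<u-2$ implies ${u-2-j\choose k}>{u-2-j\choose k-j}$. So every contribution is
nonnegative, and it is positive when $3\leq w\leq u-k$. This proves
\eqref{window}.

Now take $g=z_{\ell-a-c}$ in \eqref{marks}, with $3\leq c\leq u-k$. In both trees
only markers with $u-k<w\leq u$ contribute, and they have $w-c\geq1$. Let $D^I_w$
be the sum of $Y^I(W_A)$ over the markers of $T$ with $w(A)=w$, minus the same sum
for $T'$. Use \eqref{exponentials}, divide by ${u\choose c}$, and note that
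${w\choose c}/{u\choose c}={u-c\choose u-w}/{u\choose w}$. We obtain
\[\sum_{\emptyset\neq I\subset\{1,2,3\}}x_I^{-c}
\sum_{u-k<w\leq u}{u-c\choose u-w}\frac{x_I^wD^I_w}{{u\choose w}}=0.\]

The inner sums are polynomials in $c$ of degree less than $k$. The seven elements
$x_I^{-1}$ of the field $\mathbb{Q}(x_1,x_2,x_3,y)$ are distinct and nonzero. So
the left side satisfies a linear recurrence of order $7k$ in $c$. It vanishes at
$u-k-2\geq7k$ consecutive integers, and therefore every inner sum vanishes
identically. The polynomials ${u-c\choose u-w}$ have distinct degrees, so all
$D^I_w$ are zero.

Finally, the trees $(W_A)_v$ with $v\in W_A^\circ$ are exactly the limbs with more
than one vertex which are disjoint from $\overline{A}$. Also
$\ell(W_A)=\ell-a-w(A)$. Apply Proposition \ref{local} to $D^{\{1,3\}}_w=0$, take
the coefficient of $t^{\ell-a-w-m}$, and sum over $w$.
\end{proof}

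\begin{theorem}\label{criterion}
Let $(a,b)$ be uniform for a tree $T$. Suppose that $T$ has a vertex $v$ of degree
three whose deletion leaves a single vertex and two limbs $U_1,U_2$, with
$m_1\leq m_2$ leaves respectively, such that
\begin{itemize}
\item[(i)] each of $U_1,U_2$ contains a marker,
\item[(ii)] $T$ has exactly one limb with $m_1$ leaves and exactly one limb with
$m_1+1$ leaves.
\end{itemize}
Then $T$ is determined by $F$.
\end{theorem}

\begin{proof}
By (i) we have $m_1\geq2$. Let $U_i^+$ be the limb formed by $U_i$, $v$ and the
leaf at $v$. Condition (ii) implies $m_2\geq m_1+2$. Passing to complements, it
also implies that $U_i^+$ is the only limb with $m_i+1$ leaves, for both $i=1$ and
$i=2$. By (i), $\nu_i=\nu(U_i^+)$ is positive.

Let $F_{T'}=F_T$. Proposition \ref{limbs} gives
\[G_{m_i+1}(T')=\nu_i(1-y)(R_{U_i}-1+x),\qquad i=1,2.\]
Let $\mathcal{U}_i$ be the set of limbs $U$ of $T'$ with $m_i+1$ leaves and
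$\nu(U)>0$. Setting $y=1$ shows that $\eta(U)=0$ for all $U\in\mathcal{U}_i$. Now
divide by $1-y$ and set $y=1$ again. With $X=1+x$ this gives
\[\sum_{U\in\mathcal{U}_i}\nu(U)\sum_{U'\ {\rm branch\ of}\ U}(X^{\ell(U')}-1)
=\nu_i(X^{m_i}+X-2).\]
So every branch has $m_i$ leaves or one leaf. The limbs having a branch with $m_i$
leaves have total weight $\nu_i$, and they already account for the coefficient of
$X$. Hence each $U\in\mathcal{U}_i$ has exactly two branches: a branch $U^*$ with
$m_i$ leaves, and a path, with $k(U)+1$ vertices say. Moreover
\begin{equation}\label{average}
\sum_{U\in\mathcal{U}_i}\nu(U)\big(R_{U^*}+xy^{k(U)}\big)=\nu_i(R_{U_i}+x).
\end{equation}
In particular $\mathcal{U}_i$ is nonempty. The root of each of its limbs has degree
three in $T'$, and its deletion leaves components with $m_1$, $1$ and $m_2$ leaves.
Call any vertex of $T'$ with this property {\it special}.

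We claim that there is only one special vertex. For any rooted tree $U$,
\[\frac{\partial R_U}{\partial y}\Big|_{y=1}
=\sum_{z\in U^\circ}\big(X^{\ell(U)}-X^{\ell(U)-\ell(U_z)}\big).\]
Differentiate \eqref{average} for $i=2$ at $y=1$ and take the coefficient of
$X^{m_2-m_1}$. The terms $xy^{k(U)}$ do not contribute, since $m_2-m_1\geq2$. By
(ii), $U_2$ contains no rooted subtree $(U_2)_z$ with $m_1$ leaves. So the same is
true of $U^*$ for every $U\in\mathcal{U}_2$.

Fix such a limb $U$ with root $v'$, and let $v''\neq v'$ be special. If
$v''\notin U^*$, the component of $T'\setminus v''$ containing $v'$ has more than
$m_2$ leaves, which is impossible. If $v''\in U^*$, that component has more than
$m_1$ leaves. Then the component with $m_1$ leaves is a rooted subtree of $U^*$,
which is also impossible. This proves the claim.

Thus $T'\setminus v'$ consists of limbs $U_1',U_2'$ with $m_1,m_2$ leaves and a
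path with $k+1$ vertices. Each $\mathcal{U}_i$ has a single element, and
\eqref{average} becomes
\[R_{U_i'}+xy^k=R_{U_i}+x,\qquad i=1,2.\]
The coefficient of $x^{m_i}$ shows that $U_i'$ and $U_i$ have the same number of
vertices. So do $T'$ and $T$, whence $k=0$. Now $U_i'\cong U_i$ by
Proposition \ref{burghart}, and $T'\cong T$.
\end{proof}

\section{Random trees}

We treat the two models together. For an isomorphism class $T$ of trees or of
rooted trees, put $\omega(T)=1$ in the unlabeled model and
$\omega(T)=1/|{\rm Aut}\,T|$ in the labeled model. The class of a uniformly random
tree $T_n$ on $n$ vertices has probability proportional to $\omega$.

There is $\rho\in(0,1)$ such that the trees and the rooted trees on $n$ vertices
have total weights $\Theta(\rho^{-n}n^{-5/2})$ and $\Theta(\rho^{-n}n^{-3/2})$
respectively, and such that $\sum_U\omega(U)\rho^{|U|}=1$, the sum being over all
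rooted trees. In the unlabeled model this is due to Otter \cite{O}, see also
\cite[Section VII.5]{FS}. In the labeled model it follows from Cayley's formula,
with $\rho=1/e$.

Let $\U,\U_1,\U_2,\ldots$ be independent random rooted trees with
$\Prob(\U=U)=\omega(U)\rho^{|U|}$. The letters $C$ and $\delta$ denote positive
constants, which may change from line to line.

Deleting the edges of a subtree $S$ of $T$ cuts $T$ into trees rooted at the
vertices of $S$. We call them the {\it pieces} along $S$.

\begin{lemma}\label{pieces}
Let $S$ be a tree on $[k]$ and let $\mathcal{E}$ be a set of $k$-tuples of rooted
trees. The probability that $T_n$ contains a copy of $S$ whose tuple of pieces is
in $\mathcal{E}$ is at most $Cn^{5/2}\,\Prob((\U_1,\ldots,\U_k)\in\mathcal{E})$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The tuple of pieces $(P_1,\ldots,P_k)$ determines $T$. Automorphisms of the pieces
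extend to $T$, so $\omega(T)\leq\prod_i\omega(P_i)$. The trees in question thus
have total weight at most $\rho^{-n}\Prob((\U_1,\ldots,\U_k)\in\mathcal{E})$.
\end{proof}

\begin{lemma}\label{boltzmann}
The degree of the root of $\U$ has a finite exponential moment. Moreover
\[\Prob(|\U|\geq m)\leq Cm^{-1/2}\quad(m\geq1),\qquad
\Prob(\ell(\U)=j)\geq\delta j^{-3/2}\quad(j\geq2).\]
\end{lemma}

\begin{proof}
The multiplicities of the rooted trees $U$ among the branches of $\U$ are
independent. They are geometric with ratio $\rho^{|U|}$ in the unlabeled model,
and Poisson with mean $\Prob(\U=U)$ in the labeled model. Since
$\sum_U\Prob(\U=U)=1$, their sum has a finite exponential moment. The first
inequality follows from $\Prob(|\U|=m)\leq Cm^{-3/2}$.

For the second inequality let $r(z,u)=\sum_U\omega(U)z^{|U|}u^{\ell(U)}$.
Decomposition at the root shows that $f(u)=r(\rho,u)+(1-u)\rho$ satisfies
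\[f(u)=B(u)e^{f(u)},\qquad B(u)=\rho\exp\big((u-1)\rho+D(u)\big).\]
Here $D=0$ in the labeled model and $D(u)=\sum_{i\geq2}r(\rho^i,u^i)/i$ in the
unlabeled model. The series $B$ has positive coefficients. It converges for some
$u>1$, because $r(\rho^i,u^i)\leq r((\rho u)^i,1)$ for $u\geq1$ and $\rho^2<\rho$.

From $f(1)=1$ we get $eB(1)=1$. So $eB$ is the probability generating function of
an aperiodic distribution with finite variance and mean $\mu>0$. Let $S_k$ be a sum
of $k$ independent variables with this distribution. Since $0\leq f\leq1$ on
$[0,1]$, Lagrange inversion gives $f=\sum_{k\geq1}k^{k-1}B^k/k!$. Hence, for
$j\geq2$,
\[\Prob(\ell(\U)=j)=\sum_{k\geq1}\frac{k^{k-1}e^{-k}}{k!}\,\Prob(S_k=j).\]
For large $j$, Stirling's formula and the local central limit theorem show that
each term with $|k-j/\mu|\leq\sqrt{j}$ is at least $\delta j^{-2}$. This proves
the inequality for large $j$, and the remaining probabilities are positive.
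\end{proof}

Put $q=\lceil n^{1/90}\rceil$, $p=\lceil q/2\rceil$ and $K=4q^{10}+1$. Let
$\lambda>0$ be the expected number of childless children of the root of $\U$.

To obtain condition (ii) of Theorem \ref{criterion} we make many attempts along a
long path. Let $u_0,\ldots,u_K$ be a path with pieces $P_0,\ldots,P_K$. Let
$\Lambda$ be the set of numbers $\ell((P_K)_z)$, where $z$ runs over the non-root
vertices of $P_K$. For $0\leq i<q^{10}$ let $M_i$ be the number of leaves of the
tree that lie in $P_0,\ldots,P_{4i}$. It depends only on these pieces. Step $i$ is
{\it free} if there is $j$ with
\[2\leq j\leq q^6,\qquad M_i+j+1\notin\Lambda,\qquad M_i+j+2\notin\Lambda.\]
It is {\it successful} if $\ell(P_{4i+1})$ is such a $j$ and each of
$P_{4i+2},P_{4i+3},P_{4i+4}$ is a single edge.

\begin{proposition}\label{typical}
With probability at least $1-Cn^{5/2}e^{-\delta q}$, the tree $T_n$ has the
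following properties.
\begin{itemize}
\item[(R1)] All degrees are at most $q$.
\item[(R2)] Every path with $q$ vertices is adjacent to between $0.99\lambda q$
and $1.01\lambda q$ leaves outside it.
\item[(R3)] Every path with $2q$ vertices has two vertices at distance $q-1$, each
adjacent to a leaf outside the path.
\item[(R4)] Every path with $q^4$ vertices has an inner vertex whose piece has
more than $q^6$ leaves.
\item[(R5)] Every path $u_0,\ldots,u_K$ all of whose steps are free has a
successful step.
\item[(R6)] There is no subtree with at most $4q^{12}$ vertices which is a union
of paths from one vertex to $p$ distinct vertices whose pieces each have at least
$n/(12q^{14})$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{pieces} it suffices to bound the probabilities of failure for
independent pieces by $Ce^{-\delta q}$. We use Lemma \ref{boltzmann} throughout.

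For (R1) and (R2) this follows from the exponential moment and Chernoff's bound.
For (R3) there are $q-1$ disjoint pairs of vertices at distance $q-1$, and each
works with a fixed positive probability. For (R4), each piece has more than $q^6$
leaves with probability at least $\delta q^{-3}$.

For (R5), condition on $P_K$ and on $P_0,\ldots,P_{4i}$. This decides whether step
$i$ is free. If it is, then it is successful with conditional probability at least
$\delta q^{-9}$. So the probability of failure is at most
$(1-\delta q^{-9})^{q^{10}}$.

A subtree in (R6) is built by attaching $p$ paths in turn, each specified by a
starting vertex and a length. So there are at most $(4q^{12})^{2p}$ shapes. For
each shape the probability is at most $(Cq^7n^{-1/2})^p$. The total is at most
$(Cq^{31}n^{-1/2})^p$, which is at most $2^{-p}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
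For large $n$ we have $Cn^{5/2}e^{-\delta q}\leq\exp(-n^{1/100})$. So it is enough
to show that, for large $n$, a tree $T$ with properties (R1)--(R6) satisfies the
hypotheses of Theorem \ref{criterion} with $(a,b)=(2,q)$.

Let $\ell=\ell(T)$. By (R2) there is no path of $q$ vertices of degree two.
Suppressing the vertices of degree two leaves fewer than $2\ell$ edges, so
$n\leq2q\ell$. Root $T$ at a vertex $o$ such that every component of $T\setminus o$
contains at most $\ell/2$ leaves. For $x\neq o$ put $\ell_x=\ell(T_x)\leq\ell/2$.
The limbs of $T$ are the trees $T_x$ and their complements.

Call $x$ {\it large} if $x=o$ or $\ell_x\geq\ell/q$. The large vertices form a
rooted subtree with at most $q$ childless vertices. Hence those other than $o$
split into at most $2q$ downward paths in which every vertex but the last has
exactly one large child. Call these paths {\it segments}.

We first show that some segment has more than $q^{11}$ vertices. Otherwise there
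are at most $3q^{12}$ large vertices. By (R1) they have at most $3q^{13}$ children
$x$ which are not large, and the corresponding trees $T_x$ contain all the leaves.
Those with fewer than $\ell/(6q^{13})$ leaves contain at most half of the leaves,
and each $T_x$ has fewer than $\ell/q$ leaves. So at least $p$ of these trees have
at least $\ell/(6q^{13})\geq n/(12q^{14})$ vertices. The paths from $o$ to the
roots of $p$ of them contradict (R6).

Next, the numbers $\ell_x$ are monotone along a segment, and the difference of two
consecutive ones is the number of leaves of $T$ in a piece. By (R4), any interval
of $q^6$ integers contains $\ell_x$ for fewer than $q^4$ vertices of each segment.
It therefore contains $\ell_x$ for fewer than $2q^5$ large vertices $x\neq o$.

Choose an upward path $u_0,\ldots,u_K$ inside a segment, with at least $2q$ further
vertices of the segment on each side. Then $M_i=\ell_{u_{4i}}\in[\ell/q,\ell/2]$.
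An element of $\Lambda$ is the number of leaves of a limb, so it equals $\ell_x$ or
$\ell-\ell_x$ for some $x\neq o$. If it lies in $[M_i+3,M_i+q^6+2]$, then $x$ is
large in either case, because $\ell/2-q^6-2\geq\ell/q$. So this interval contains
at most $4q^5$ elements of $\Lambda$. They exclude at most $8q^5$ values of $j$,
and every step is free. By (R5) some step $i$ is successful.

Put $v=u_{4i+3}$ and $U_1=T_{u_{4i+2}}$, and let $U_2$ be the complement of $T_v$.
The vertex $v$ has degree three and is adjacent to a leaf. With $m_1=\ell(U_1)$ we
have
\[m_1,\ m_1+1\notin\Lambda,\qquad \ell_v=m_1+1,\qquad
\ell_{u_{4i+4}}=m_1+2\leq\ell/2.\]
In particular $\ell(U_2)>m_1$.

A limb with $m_1$ or $m_1+1$ leaves has fewer than $\ell/2$ leaves, so it is $T_x$
for a large vertex $x$. This $x$ is not a proper ancestor of $v$, since those have
at least $m_1+2$ leaves below them. It is not a proper descendant of $u_{4i+2}$,
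since that vertex has two children. Suppose that $x$ is incomparable with $v$. The
segment has no large side branches along our path, so $T_x$ is a rooted subtree
$(P_K)_x$ of the top piece. Then $\ell_x\in\Lambda$, a contradiction. Thus
$x\in\{u_{4i+2},v\}$, which proves condition (ii).

The limb $U_1$ contains $2q$ vertices of the segment below $u_0$, and $U_2$
contains $2q$ vertices of the segment above $u_K$. By (R3) each contains two leaves
joined by a path with $q$ inner vertices, that is, a marker. This is condition (i).
Finally, (R2) gives $w_{\min}\geq0.99\lambda q-2$ and
$w_{\max}-w_{\min}\leq0.02\lambda q$. So $(2,q)$ is uniform for large $n$.
\end{proof}

\section{Conclusion}

The exponent in Theorem \ref{main} has not been optimized. Gruji\'c's question
remains open for the trees which escape Theorems \ref{four} and \ref{criterion}.
Two problems mark the limits of the method.

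\begin{problem}
Subdivide every edge of a tree at least twice. A marker of the resulting tree has
no spare leaves, so our arguments do not apply. Are all such trees determined by
$F$?
\end{problem}

\begin{problem}
The invariants $F_\Gamma$ and $X_\Gamma$ are not comparable on general graphs
\cite[Section 7]{G}. By Theorem \ref{main}, $F_T$ determines $X_T$ for almost all
trees. Does it do so for every tree? If so, a positive answer to Stanley's question
would imply a positive answer to Gruji\'c's.
\end{problem}

\end{document}
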